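\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\def \ZZ{{\mathbb{Z}}}
\def \QQ{{\mathbb{Q}}}
\def \FF{{\mathbb{F}}}
\def \PP{{\mathbb{P}}}
\def \EE{{\mathcal{E}}}
\def \pp{{\mathfrak p}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left[\begin{array}{cc}#1&#2\\#3&#4\end{array}\right]}

\begin{document}

\title[The isomorphism problem for $GL_2$]{The isomorphism problem for $GL_2$ over integral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Drinfeld modular group $GL_2(A)$ has, besides its quasi-inner and other standard automorphisms, many automorphisms which ignore the multiplication in $A$. We show that in positive characteristic such behaviour requires a shortage of units. Let $R$ and $S$ be noetherian domains of characteristic $p$, of any dimension, and suppose that $R^*\cup\{0\}$ is not a field. Then every isomorphism $GL_2(R)\to GL_2(S)$ is standard on the elementary matrices, and so $R\cong S$. The same holds in characteristic zero when $R$ is finitely generated and has an algebraic unit of infinite order. We prove corresponding results for $SL_2$, for homomorphisms and for subgroups of finite index.

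On the other hand, over $A$, over $\ZZ$ and over each ring of imaginary quadratic integers we construct infinitely many non-isomorphic finitely generated domains which have the same $GL_2$. We also determine all finitely generated domains $R_0$ for which every automorphism of $GL_2(R_0[x])$ is standard.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the ring of those functions in a global function field which have no pole away from one chosen place. The \emph{Drinfeld modular group} $GL_2(A)$ has some automorphisms which come from the ring. These are built from ring automorphisms, multiplication by characters, and the \emph{quasi-inner} automorphisms studied by Mason and Schweizer \cite{MSquasi}, which are conjugations by matrices over the quotient field. It also has automorphisms which respect only the addition in $A$. These were discovered by Reiner \cite{Reiner} for polynomial rings, and they exist for every $A$ \cite{MSauto}.

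Nothing of the second kind occurs for $n\geq 3$. O'Meara \cite{OMeara} proved that the automorphisms of $GL_n$ over any integral domain are then standard. Golubchik and Mikhalev \cite{GM} proved that isomorphisms between such groups, over arbitrary rings containing $\frac12$, are standard on the subgroup $GE_n$ generated by the elementary and diagonal matrices. Here we ask when $GL_2(R)$ remembers the multiplication in a domain $R$.

Positive results for $n=2$ are due to Landin and Reiner \cite{LR}, Cohn \cite{Cohn}, Dull \cite{Dull} and Chen \cite{Chen}, among others. Those known to us either treat special rings or obtain the multiplication from the diagonal matrices, which calls for enough units to generate the ring or its quotient field. There is a reason for this limitation. If $D$ is any domain, then every $D$-linear automorphism of $D[x]$ which fixes $1$ induces a Reiner automorphism of $GE_2(D[x])$. So even for $\ZZ[\frac12][x]$ the relations between elementary and diagonal matrices do not determine the product. We will show that one suitable unit is enough, provided that matrices outside $GE_2$ are also used.

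By an \emph{arithmetic domain} we mean a finitely generated domain of Krull dimension one. We say that a domain $R$ \emph{has arithmetic units} if it contains an arithmetic domain $D$ with infinite unit group $D^*$, but does not contain the quotient field of $D$. In characteristic $p$ this says only that $R^*\cup\{0\}$ is not a field. For finitely generated $R$ it says that $R^*$ is infinite (characteristic $p$) or that $R$ has an algebraic unit of infinite order (characteristic $0$). See Lemma \ref{units}. In particular it holds for every finitely generated domain of characteristic $0$ which contains $\frac12$.

An isomorphism $\phi$ from $GL_2(R)$ to $GL_2(S)$, or from $SL_2(R)$ to $SL_2(S)$, is \emph{standard on} a subgroup $H$ if
$$\phi(g)=\chi(g)\,M\sigma(g)M^{-1}\qquad(g\in H),$$
where $\sigma:R\to S$ is a ring isomorphism, conjugation by $M$ is a quasi-inner automorphism of $GL_2(S)$, and $\chi:H\to S^*$ is a homomorphism. It is \emph{standard} if this holds on the whole group.

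\begin{Thm}\label{isoint}
Let $R$ and $S$ be noetherian domains, and suppose that $R$ has arithmetic units. Then
\begin{itemize}
\item[(i)] every isomorphism $GL_2(R)\to GL_2(S)$ is standard on $GE_2(R)$,
\item[(ii)] every isomorphism $SL_2(R)\to SL_2(S)$ is standard on $E_2(R)$.
\end{itemize}
In particular, if either isomorphism exists, then $R\cong S$.
\end{Thm}

\noindent When the target ring is finitely generated the map need not be injective or surjective, and the source ring need not be a domain.

\begin{Thm}\label{homint}
Let $D$ be an arithmetic domain with $D^*$ infinite, $R$ any commutative $D$-algebra, and $S$ a finitely generated domain with quotient field $L$. Let $\rho:SL_2(R)\to PGL_2(S)$ be a homomorphism under which $SL_2(D)$ has infinite image. Then there are a ring homomorphism $\sigma:R\to L$ and $M\in PGL_2(L)$ such that $\rho(g)=M\sigma(g)M^{-1}$ for all $g\in E_2(R)$.
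\end{Thm}

\noindent The ring can even be recovered from an arbitrary subgroup of finite index.

\begin{Thm}\label{commint}
Let $R$ and $S$ be finitely generated, integrally closed domains, and suppose that $R$ has arithmetic units.
\begin{itemize}
\item[(i)] Some finite index subgroup of $SL_2(R)$ embeds in $GL_2(S)$ if and only if $R$ embeds in $S$.
\item[(ii)] $SL_2(R)$ and $SL_2(S)$ have isomorphic finite index subgroups if and only if $R\cong S$.
\end{itemize}
\end{Thm}

\noindent For $R$ of dimension one, statements of this type belong to the rigidity theory of arithmetic groups \cite{SerreSL2}, \cite{Margulis}. In higher dimension the groups behave very differently from lattices of higher rank. For example $SL_2(\ZZ[\frac12][x])$ maps onto a free group of infinite rank \cite{KM}. See also \cite{GMV}.

The integrally closed arithmetic domains with finitely many units are $\ZZ$, the rings of imaginary quadratic integers and the rings $A$. Over each of them the conclusion $R\cong S$ fails.

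\begin{Thm}\label{failint}
Let $D$ be an integrally closed arithmetic domain with $D^*$ finite. There are pairwise non-isomorphic finitely generated rings $R_1,R_2,\dots$, lying between $D$ and $D[x]$, such that $GL_2(R_k)\cong GL_2(R_l)$ and $SL_2(R_k)\cong SL_2(R_l)$ for all $k,l$.
\end{Thm}

\begin{Cor}
For an integrally closed arithmetic domain $D$ the following are equivalent.
\begin{itemize}
\item[(i)] Any two finitely generated domains which contain $D$ and have isomorphic groups $GL_2$ are isomorphic.
\item[(ii)] $D^*$ is infinite.
\end{itemize}
\end{Cor}

\noindent This is the dividing line found by Serre \cite{SerreSL2} in the congruence subgroup problem. Next we settle, for polynomial rings in any number of variables over finitely generated domains, whether non-standard automorphisms exist.

\begin{Thm}\label{polyint}
Let $R_0$ be a finitely generated domain. Every automorphism of $GL_2(R_0[x])$ is standard if and only if $R_0$ has Krull dimension one and $R_0^*$ is infinite.
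\end{Thm}

\noindent Taking $R_0=\ZZ[\frac12][y]$ we see that in Theorem \ref{isoint}(i) the subgroup $GE_2(R)$ cannot be replaced by $GL_2(R)$. When all automorphisms are standard, the $2$-torsion $\Cl(D)_2$ of the class group enters through the quasi-inner automorphisms, as it does in \cite{MSquasi}.

\begin{Cor}\label{outint}
Let $D$ be an integrally closed arithmetic domain with $D^*$ infinite. The automorphism group of $GL_2(D[x])$, taken modulo the inner and the central automorphisms, is $\Cl(D)_2\rtimes\Aut(D[x])$.
\end{Cor}

The proofs of the positive results start from the action of a homomorphism on the cusps, as in \cite{MSauto}. This gives an additive map, which is the classical first step \cite{Reiner}, \cite{Cohn}. We then show that this map preserves inverses modulo arbitrarily high powers of a non-unit, and we invert $1-tx$. That an additive map which preserves inverses also preserves squares is an idea of Hua \cite{Hua}. Kwon \cite{Kwon} has used inverses modulo primes in a related way for $SL_2(\FF_q[t])$, under the assumption that the automorphism takes infinitely many congruence subgroups of prime level to congruence subgroups. We make no assumption of that kind. Matrices similar to ours were used to construct free quotients in \cite{GMV} and \cite{KM}. The negative results come from applying Nagao's amalgam to groupoids.

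Our methods do not decide whether $GL_2(R)$ determines $R$ when $R$ has characteristic $0$, has units of infinite order, and all of these are transcendental. A typical case is $\ZZ[t,t^{-1},x]$.

All rings are commutative with $1$, and a finitely generated ring is a finitely generated $\ZZ$-algebra. The following notation is used in every section.

\medskip
\begin{tabular}{ll}
$R$, $S$ & domains (unless otherwise stated);\\
$K$, $L$ & their quotient fields;\\
$\Mat_2(R)$ & the ring of $2\times2$ matrices, with matrix units $e_{ij}$;\\
$T(r)$ & $I+re_{12}$, which acts on $\PP^1(K)$ as $z\mapsto z+r$;\\
$w$ & $e_{21}-e_{12}$, which acts as $z\mapsto -1/z$;\\
$B_2(R)$ & the upper triangular subgroup of $GL_2(R)$;\\
$E_2(R)$ & the group generated by $T(R)$ and $w$;\\
$GE_2(R)$ & the group generated by $B_2(R)$ and $w$;\\
$\overline{H}$ & the image in $PGL_2(K)$ of a subgroup $H$ of $GL_2(K)$;\\
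$PGL_2(R)$ & $\overline{GL_2(R)}$.
\end{tabular}
\medskip

\noindent A matrix and its image in $PGL_2$ are denoted by the same letter.

\section{Arithmetic units}

Let $D$ be an arithmetic domain. Its quotient field $F$ is a global field, and $D/tD$ is finite for all $t\neq0$. Moreover $D$ has finite index in its integral closure, which is the ring of $\Sigma$-integers for a finite set $\Sigma$ of places of $F$ containing the archimedean ones. By Dirichlet's theorem $D^*$ is finitely generated, and it is infinite exactly when $|\Sigma|\geq2$. We recall also that a finitely generated ring has finite residue fields at its maximal ideals. It therefore contains no infinite field.

\begin{Lem}\label{units}
\begin{itemize}
\item[(i)] A domain $R$ of characteristic $p$ has arithmetic units if and only if $R^*\cup\{0\}$ is not a field.
\item[(ii)] A finitely generated domain of characteristic $p$ has arithmetic units if and only if it has infinitely many units.
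\item[(iii)] A finitely generated domain of characteristic $0$ has arithmetic units if and only if it has a unit of infinite order which is algebraic over $\QQ$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) If $R^*\cup\{0\}$ is not a field, there is a unit $u$ for which $u-1$ is a non-zero non-unit. Then $u$ is transcendental over $\FF_p$ and we take $D=\FF_p[u^{\pm1}]$. Conversely suppose that $R^*\cup\{0\}$ is a field, and that $D\subseteq R$ is an arithmetic domain with a unit $u$ of infinite order. The quotient field of $D$ is finite over $\FF_p(u)$. Hence it equals $\FF_p(u)D$, which lies in $R$.

For (ii) use (i), and note that in characteristic $p$ the roots of unity in $R$ form a field together with $0$. For (iii) take $D=\ZZ[u^{\pm1}]$.
\end{proof}

\begin{Def}
Following \cite{MSquasi} we call an automorphism of $GL_2(S)$ \textbf{quasi-inner} if it is conjugation by some $M\in GL_2(L)$. The group of these modulo the inner automorphisms is $Quinn(GL_2(S))$.
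\end{Def}

\noindent The group $E_2(S)$ generates $\Mat_2(S)$ as a ring. So $M$ normalizes $GL_2(S)$ if and only if it normalizes $\Mat_2(S)$.

We will quote the following results.

\begin{Thm}\label{quoted}
\begin{itemize}
\item[(a)] Let $D$ be an arithmetic domain with $D^*$ infinite, and let $H$ have finite index in $SL_2(D)$. Every normal subgroup of $H$ lies in $\{\pm I\}$ or has finite index.
\item[(b)] Let $y$ be a non-zero non-unit in a noetherian domain $S$. There is a non-archimedean absolute value on $L$ with $|S|\leq1$ and $|y|<1$.
\item[(c)] For every field $F$ we have $GL_2(F[x])=GL_2(F)*_{B_2(F)}B_2(F[x])$.
\item[(d)] Over a Dedekind domain, submodules of projective modules are projective, and projective modules of infinite rank are free.
\item[(e)] The unit group of a finitely generated domain is finitely generated.
\item[(f)] If $D$ is a Dedekind domain, then $Quinn(GL_2(D))\cong\Cl(D)_2$.
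\end{itemize}
\end{Thm}

\begin{proof}
Part (a) is the normal subgroup theorem \cite{SerreSL2}, \cite[Chapter VIII]{Margulis}. For (b) localize at a minimal prime over $y$ and apply the principal ideal theorem and the Krull--Akizuki theorem \cite[Theorems 13.5, 11.7]{Matsumura}. Part (c) is Nagao's theorem \cite[Theorem 6, p.86]{Trees}. For (d), (e) and (f) see \cite{Kaplansky}, \cite{Samuel} and \cite{Cremona}, respectively.
\end{proof}

\section{Action on cusps}\label{sect:cusps}

In this section and the next $D$ is an arithmetic domain with quotient field $F$, $u\in D^*$ has infinite order, and $R$ is any domain containing $D$. We put $R_F=FR\subseteq K$. For $m\geq1$ let $D_m$ be the ring generated by $u^{\pm m}$ and let $F_m$ be its quotient field. Then $D_m$ is an arithmetic domain and $F$ is finite over $F_m$. Hence $F=F_mD$ and $R_F=F_mR$.

We work in the group $\EE=\overline{GE_2(R_F)}$, and by a \emph{cusp} we mean a point $g\infty\in\PP^1(K)$ with $g\in\EE$. All elements of $R_F$ are cusps. A matrix in $SL_2(R_F)$ whose lower left entry $s$ lies in $F^*$ belongs to $GE_2(R_F)$, because
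\begin{equation}\label{bruhat}
\mat{a}{b}{s}{d}=T(a/s)\,w\,\diag(s,s^{-1})\,T(d/s).
\end{equation}

\begin{Def}
For $0\neq N\in D$ let $\EE(N)$ be the image in $\EE$ of
$$\{g\in SL_2(R)\cap GE_2(R_F):g\equiv I\ (\mathrm{mod}\ NR)\}.$$
A subgroup $\Gamma$ of $\EE$ is \textbf{large} if it contains a finite index subgroup of some $\EE(N)$. Put $\Delta=\overline{SL_2(D)}$. A homomorphism $\rho:\Gamma\to PGL_2(L)$, where $L$ is a field, is \textbf{non-degenerate} if $\rho(\Gamma\cap\Delta)$ is infinite.
\end{Def}

Let $g\in GE_2(R_F)$, and choose $0\neq t\in D$ such that $tg$ and $tg^{-1}$ have entries in $R$. Then $g\EE(Nt^2)g^{-1}\leq\EE(N)$. So the $\EE$-conjugates of a large group $\Gamma$ are large, and
$$\Delta_g=\Gamma\cap g\Delta g^{-1}$$
has finite index in $g\Delta g^{-1}$. We now fix a large group $\Gamma$ and a non-degenerate $\rho$.

\begin{Lem}\label{injective}
$\rho$ is injective on $\Delta_g$, for all $g\in\EE$.
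\end{Lem}

\begin{proof}
By Theorem \ref{quoted}(a) the restriction of $\rho$ to $\Delta_g$ is injective or has finite image. For $g=1$ it is injective. Let $e$ be $w$, a translation or a diagonal matrix. Then $\Delta\cap e\Delta e^{-1}$ is infinite, and hence so is $\Delta_g\cap\Delta_{ge}$. Injectivity therefore passes from $\Delta_g$ to $\Delta_{ge}$. These elements $e$ generate $\EE$.
\end{proof}

It follows that $g^{-1}\Gamma g$ and the homomorphism $\gamma\mapsto\rho(g\gamma g^{-1})$ again satisfy our hypotheses. This replacement does not change the image of $\rho$. We use it whenever we ``assume that $g=1$''.

\begin{Lem}\label{stabilizer}
Let $U=\{r\in R_F:T(r)\in\Gamma\}$. There exists $m\geq1$ such that
\begin{itemize}
\item[(i)] the map $h:z\mapsto u^mz$ lies in $\Delta_1$, so that $U$ is a $D_m$-module,
\item[(ii)] $tR\subseteq U$, for some $0\neq t\in D_m$,
\item[(iii)] for each $z\in R_F$ there exists $k\geq1$ with $(1-u^{mk})z\in U$.
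\end{itemize}
\end{Lem}

\begin{proof}
Some positive power of $\diag(u,u^{-1})$ lies in $\Delta_1$, which gives (i). For suitable $N$ the $D_m$-module $NR/(NR\cap U)$ is finite, and so has a non-zero annihilator. Since $ND\cap D_m\neq0$ we obtain (ii). Given $z$, there is then a non-zero $t\in D_m$ with $tz\in U$. For (iii) let $k$ be the order of $u^m$ modulo $tD_m$.
\end{proof}

\begin{Lem}\label{cuspmap}
For each $g\in\EE$ the group $\rho(\Gamma\cap gT(R_F)g^{-1})$ is non-trivial and unipotent. Its fixed point $f(g\infty)$ lies in $\PP^1(L)$ and depends only on the cusp $g\infty$. Moreover
\begin{itemize}
\item[(i)] $f(\gamma c)=\rho(\gamma)f(c)$, for all $\gamma\in\Gamma$ and all cusps $c$,
\item[(ii)] $f(g\infty)\neq f(gz)$ for all $z\in R_F$, and $f(g0)\neq f(g1)$.
\end{itemize}
\end{Lem}

\begin{proof}
Assume that $g=1$, and work over an algebraic closure of $L$. By Lemma \ref{injective} the group $V=\rho(T(U\cap D))$ is infinite and abelian, it is normalized by $\rho(h)$, and it is not centralized by $\rho(h)^2$. Suppose that $V$ contains a non-unipotent element. Then $V$ preserves the pair of fixed points of that element, and a subgroup of index at most $2$ lies in the torus which fixes both points. This subgroup contains an element whose square is not $1$. The centralizer of such an element is the torus, which therefore contains $V$. But then $\rho(h)$ preserves the pair and $\rho(h)^2$ lies in the torus, a contradiction.

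So $V$ is unipotent. As $\rho(T(U))$ centralizes $V$, it is unipotent with the same fixed point. This point is purely inseparable over $L$, being the only fixed point of an element of $PGL_2(L)$. It is also separable over $L$, being one of the two distinct fixed points of $\rho(h)$. Hence it lies in $\PP^1(L)$.

The stabilizer of $\infty$ in $\EE$ normalizes $T(R_F)$. Thus $f$ is well defined and (i) holds. The group $\Delta_1$ contains non-trivial upper and lower unitriangular matrices. They do not commute, and so $f(\infty)\neq f(0)$ by Lemma \ref{injective}. Hence $f(g\infty)\neq f(g0)$ for every $g$. Replacing $g$ by $gT(z)$ and by $gwT(-1)$ we obtain (ii).
\end{proof}

\begin{Def}
For $g\in\EE$ let $M_g\in PGL_2(L)$ be the element which maps $\infty,0,1$ to $f(g\infty),f(g0),f(g1)$, and put
$$f_g(z)=M_g^{-1}f(gz)\qquad(z\in R_F\cup\{\infty\}).$$
Then $f_g$ fixes $\infty,0,1$ and maps $R_F$ into $L$. A subfield $F'$ of $F$ is \textbf{admissible} for $g$ if $f_g(tz)=f_g(t)f_g(z)$ for all $t\in F'$ and $z\in R_F$.
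\end{Def}

\noindent By Lemma \ref{cuspmap}(i),
\begin{equation}\label{equivariant}
M_{\gamma g}=\rho(\gamma)M_g\quad\text{and}\quad f_{\gamma g}=f_g\qquad(\gamma\in\Gamma).
\end{equation}

\begin{Lem}\label{additive}
Each $f_g:R_F\to L$ is additive, and some $F_m$ is admissible for $g$. For $g=1$ we may take $m$ as in Lemma \ref{stabilizer}, and then
$$\rho(T(r))=M_1T(f_1(r))M_1^{-1}\ \ (r\in U),\qquad \rho(h)=M_1\diag(f_1(u^m),1)M_1^{-1}.$$
If $\rho$ is injective, then so is $f_1$.
\end{Lem}

\begin{proof}
Assume that $g=1$ and, after conjugating $\rho$, that $M_1=1$. Then $\rho(T(r))=T(\psi(r))$ for an additive map $\psi:U\to L$. As $\rho(h)$ fixes $0$ and $\infty$, it is $y\mapsto\nu y$ for some $\nu\in L^*$. For every Laurent polynomial $Q$ over $\ZZ$ we have
$$\psi(Q(u^m)r)=Q(\nu)\psi(r).$$
Since $\psi$ is injective on $U\cap D\neq0$, it follows that $Q(u^m)=0$ if and only if $Q(\nu)=0$. So $u^m\mapsto\nu$ defines a field embedding $F_m\to L$, and $\psi$ extends to a semilinear map on $F_mU=R_F$. This extension is injective if $\rho$ is.

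Let $z\in R_F$ and choose $k$ as in Lemma \ref{stabilizer}(iii). The element $T((1-u^{mk})z)h^k$ of $\Gamma$ fixes $z$. Its image under $\rho$ is
$$y\mapsto\nu^ky+(1-\nu^k)\psi(z),$$
where $\nu^k\neq1$. This map fixes $f(z)\neq\infty$, and so $f(z)=\psi(z)$. In particular $\psi(1)=1$, so that $\psi$ restricts to the above embedding of $F_m$.
\end{proof}

The next lemma compares the additive maps at two cusps. It is the source of all the multiplicative information.

\begin{Lem}\label{inverse}
Let $g\in\EE$ and let $\gamma\in SL_2(R_F)$ be the matrix in \eqref{bruhat}. Suppose that $s$ lies in a subfield $F'$ which is admissible for both $g$ and $g\gamma$. Then $f_g$ and $f_{g\gamma}$ agree on $F'$, and $M_g^{-1}M_{g\gamma}$ is represented by the following matrix of determinant $1$:
$$\mat{f_g(a)}{\big(f_g(a)f_{g\gamma}(d)-1\big)/f_g(s)}{f_g(s)}{f_{g\gamma}(d)}.$$
\end{Lem}

\begin{proof}
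Put $M=M_g^{-1}M_{g\gamma}$. For $y\in F'\cup\{\infty\}$ we have $\gamma\big((y-d)/s\big)=(a-y^{-1})/s$. Apply $M_g^{-1}\circ f\circ g$ to both sides. By Lemma \ref{additive} the result is
$$M\left(\frac{f_{g\gamma}(y)-f_{g\gamma}(d)}{f_{g\gamma}(s)}\right)=\frac{f_g(a)-f_g(y)^{-1}}{f_g(s)}.$$
So the identity
$$M\left(\frac{Y-f_{g\gamma}(d)}{f_{g\gamma}(s)}\right)=\frac{f_g(a)-Y^{-1}}{f_g(s)}$$
holds for $Y=\infty,0,1$, and hence for all $Y$. Comparing the two formulae we find that $f_g(y)=f_{g\gamma}(y)$ for all $y\in F'$, and in particular for $y=s$. The second formula now gives the matrix.
\end{proof}

\section{Homomorphisms with bounded image}\label{sect:bounded}

We now suppose in addition that $\rho(\Gamma)\leq PGL_2(S)$, where $S$ is a noetherian domain with quotient field $L$. Given a non-archimedean absolute value on $L$ with $|S|\leq1$, we put
$$\|M\|=\max_{i,j}|m_{ij}|\big/|\det M|^{1/2}\qquad(M=[m_{ij}]\in PGL_2(L)).$$
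This is well defined and submultiplicative, and it is at most $1$ on $\rho(\Gamma)$. We will use the following obvious fact twice.
\begin{itemize}
\item[$(*)$] If $Q\in L[X]$ and $|Q(\tau)|/|\tau|^n$ is bounded along a sequence of non-zero $\tau$ which tends to $0$, then $X^n$ divides $Q$.
\end{itemize}

\begin{Prop}\label{multiplicative}
Let $F_m$ be admissible for $g$. If the ring $S_1=S[f_g(D_m)]$ does not contain the field $f_g(F_m)$, then $f_g:R_F\to L$ is a ring homomorphism. In particular this is so when $S$ is finitely generated.
\end{Prop}

\begin{proof}
Assume that $g=1$. There is a non-zero $t_1\in D_m$ such that $f_1(t_1)$ is not a unit of the noetherian ring $S_1$. By Theorem \ref{quoted}(b) we can choose an absolute value with $|S_1|\leq1$ and $|f_1(t_1)|<1$.

Since $\Gamma$ is large, some $\EE(N)$ is covered by finitely many cosets $\Gamma g_j$. Let $n$ be a multiple of $m$ for which $F_n$ is admissible for every $g_j$. The group $D_n\cap t_1D_m\cap ND$ has finite index in $D_n$, so it contains some $t_0\neq0$. Then $0<|f_1(t_0)|<1$.

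Fix $x\in R$. For $k\geq1$ put $t=t_0^k$, $\tau=f_1(t)$ and
$$\gamma_k=\mat{1+tx+t^2x^2+t^3x^3+t^4x^4}{-tx^5}{t^4}{1-tx}.$$
This matrix has determinant $1$, and by \eqref{bruhat} it lies in $\EE(N)$. There exists $j$ such that $\gamma_k\in\Gamma g_j$ for infinitely many $k$, and we consider only these $k$. By \eqref{equivariant} we have $f_{\gamma_k}=f_{g_j}$ and
$$\|M_1^{-1}M_{\gamma_k}\|\leq\|M_1^{-1}\|\,\|M_{g_j}\|.$$
By Lemma \ref{inverse} the element $M_1^{-1}M_{\gamma_k}$ has a representative of determinant $1$ whose upper right entry is $Q(\tau)/\tau^4$, where
$$Q(X)=\Big(\sum_{i=0}^4f_1(x^i)X^i\Big)\big(1-f_{g_j}(x)X\big)-1.$$
The polynomial $Q$ does not depend on $k$. By $(*)$ its coefficients of $X$, $X^2$ and $X^3$ vanish. The first of these gives $f_{g_j}(x)=f_1(x)$, and the other two then give
\begin{equation}\label{powers}
f_1(x^2)=f_1(x)^2,\qquad f_1(x^3)=f_1(x)^3.
\end{equation}
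As $R_F=F_mR$, these identities hold for all $x\in R_F$.

If the characteristic is not $2$, the result follows by polarizing the first identity. In characteristic $2$ we substitute $x+\lambda y$ in the second, where $\lambda$ runs through the infinite field $F_m$. The terms which are linear in $f_1(\lambda)$ give $f_1(x^2y)=f_1(x)^2f_1(y)$. Hence
$$f_1(xy)^2=f_1(x^2y^2)=f_1(x)^2f_1(y)^2,$$
and so $f_1(xy)=f_1(x)f_1(y)$.

Finally, if $S$ is finitely generated, then so is $S_1$, and it contains no infinite field.
\end{proof}

\begin{Lem}\label{generators}
Suppose that $f_g=\sigma$ is a ring homomorphism. Then $M_{gw}=M_gw$. For all $b\in B_2(R_F)$ we have $M_{gb}=M_g\sigma(b)$ and $f_{gb}=\sigma$.
\end{Lem}

\begin{proof}
The first statement is Lemma \ref{inverse} with $\gamma=w$. The second holds because $f(gbz)=M_g\sigma(bz)=M_g\sigma(b)\sigma(z)$ for $z\in R_F\cup\{\infty\}$.
\end{proof}

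It remains to see that different cusps yield the same ring homomorphism.

\begin{Thm}\label{global}
Suppose that $S$ is finitely generated and that $\Gamma$ contains some $\EE(N)$. Then $\sigma=f_1$ is a ring homomorphism and $\rho(\gamma)=M_1\sigma(\gamma)M_1^{-1}$, for all $\gamma\in\Gamma$.
\end{Thm}

\begin{proof}
By Proposition \ref{multiplicative} every $f_g$ is a ring homomorphism, so that $F$ is admissible for every $g$. We claim that $f_{gw}=f_g$. Each conjugate of $\Gamma$ contains some $\EE(N)$, and so we may assume that $g=1$.

Take a maximal ideal of the finitely generated ring $S[f_1(D),f_1(N)^{-1}]$. Its preimage in $D$ is a maximal ideal $\pp$ which does not contain $N$. Choose a non-zero $t_0\in\pp$ with $t_0\equiv1\ (\mathrm{mod}\ ND)$. By Theorem \ref{quoted}(b) there is an absolute value with $|S|\leq1$ and $0<|f_1(t_0)|<1$.

Fix $x\in R$. Put $t=t_0^k$ and $\tau=f_1(t)$, and let $\gamma_k$ be the matrix \eqref{bruhat} with
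$$a=(1-t^2)(1+tx),\qquad d=(1-t^2)(1-tx),\qquad s=t^2.$$
Then $b=(ad-1)/t^2\in R$ and $\gamma_k\equiv w\ (\mathrm{mod}\ NR)$. Thus $\gamma_k\in\Gamma w$. By \eqref{equivariant} we have $f_{\gamma_k}=f_w$, and $\|M_1^{-1}M_{\gamma_k}\|$ is bounded. By Lemma \ref{inverse} and $(*)$ the polynomial
$$(1-X^2)^2\big(1+f_1(x)X\big)\big(1-f_w(x)X\big)-1$$
is divisible by $X^2$. Hence $f_1(x)=f_w(x)$, which proves the claim.

Now $w$ and $B_2(R_F)$ generate $\EE$. By the claim, Lemma \ref{generators} and induction on word length, $f_g=\sigma$ and $M_g=M_1\sigma(g)$ for all $g\in\EE$. The result follows from \eqref{equivariant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homint}]
Suppose first that $R$ is a domain containing $D$. By Theorem \ref{quoted}(a) the kernel of $\rho$ on $SL_2(D)$ is central, so $\rho(SL_2(D))$ is not soluble. The centralizer of a non-trivial element of $PGL_2(L)$ is soluble, and hence $\rho(-I)=1$. We can therefore apply Theorem \ref{global} to $\Gamma=\EE(1)$, which contains $\overline{E_2(R)}$.

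In general write $R=R'/\mathfrak a$, where $R'$ is a polynomial ring over $D$ in some set of variables. The first case, applied to the composite of $\rho$ with $SL_2(R')\to SL_2(R)$, gives $\sigma:R'\to L$ and $M$. For $r\in\mathfrak a$ the matrix $T(r)$ has trivial image, so $\sigma(r)=0$. Since $E_2(R')$ maps onto $E_2(R)$, the proof is complete.
\end{proof}

\begin{Rk}
It is not enough in Theorem \ref{homint} for $S$ to be noetherian. A counterexample with $R=D[x]$ and $S=F[x]$ is given by restricting a non-standard Reiner automorphism of $GL_2(F[x])$.
\end{Rk}

\section{Isomorphisms and commensurability}\label{sect:iso}

In this section $R$ has arithmetic units. We choose $D\subseteq R$ with $D^*$ infinite and $F\not\subseteq R$, and keep the notation of Section \ref{sect:cusps}. Our first result contains Theorem \ref{isoint}.

\begin{Thm}\label{iso}
Let $R$ and $S$ be noetherian. Let $(G,G')$ be $(GL_2(R),GL_2(S))$ or $(SL_2(R),SL_2(S))$, and let $\phi:G\to G'$ be an isomorphism. Then $\phi$ is standard on the group $G_0$ generated by $w$ and $G\cap B_2(R)$. If $R$ is finitely generated, then $\phi$ is standard on $G\cap GE_2(R_F)$.
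\end{Thm}

\begin{proof}
The centres of $G$ and $G'$ consist of their scalar matrices, so $\phi$ induces an isomorphism $\overline\phi:\overline G\to\overline{G'}$. Let $\rho$ be its restriction to $\Gamma=\overline G\cap\EE$. Then $\Gamma\geq\EE(1)$, and $\rho$ is injective and hence non-degenerate. Put $M=M_1$, $\sigma=f_1$ and $\nu=\sigma(u^m)$, with $m$ as in Lemma \ref{stabilizer}. Consider the non-zero fractional ideal
\begin{equation}\label{J}
J=\{y\in L:yMe_{12}M^{-1}\in\Mat_2(S)\}.
\end{equation}
If $y\in J$, then $MT(y)M^{-1}$ lies in $G'$ and commutes with $\rho(T(1))$. Its preimage under $\overline\phi$ therefore commutes with $T(1)$, and so is a translation. The translations in $PGL_2(R)$ are the $T(r)$ with $r\in R$. By Lemma \ref{additive} it follows that
\begin{equation}\label{Jin}
J\subseteq\sigma(R).
\end{equation}

Next we check the hypothesis of Proposition \ref{multiplicative}. The invariant $\mathrm{tr}^2/\det$ of $\rho(h)$ is $\nu+2+\nu^{-1}$, and it lies in $S$. Hence $S_1=S[\nu^{\pm1}]$ is a finite $S$-module, and $y_0S_1\subseteq J$ for some $y_0\neq0$. Write $y_0=\sigma(r_0)$ with $r_0\in R$. Suppose that $\sigma(F_m)\subseteq S_1$. As $\sigma$ is injective, \eqref{Jin} gives $F_mr_0\subseteq R$. So $r_0\in\bigcap_kt^kR$ for every non-zero $t\in D_m$, and by Krull's intersection theorem each such $t$ is a unit of $R$. Then $F=F_mD\subseteq R$, contrary to our choice of $D$. We conclude that $\sigma$ is an injective ring homomorphism.

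By Lemma \ref{generators} and \eqref{equivariant} we have $\rho(g)=M\sigma(g)M^{-1}$ on the generators of $G_0$. Thus
$$\phi(g)=\chi(g)M\sigma(g)M^{-1}\qquad(g\in G_0),$$
for some homomorphism $\chi:G_0\to L^*$. Now $\chi(T(r))=\pm1$. For $SL_2$ this is seen by taking determinants, and for $GL_2$ it holds because $\diag(-1,1)$ conjugates $T(r)$ to its inverse. So $\chi=\pm1$ on $E_2(R)$. Since $E_2(R)$ generates the ring $\Mat_2(R)$, we obtain
$$M\Mat_2(\sigma(R))M^{-1}\subseteq\Mat_2(S).$$
The scalar matrices show that $\sigma(R)\subseteq S$. The matrix $e_{12}$ shows that $1\in J$, so that $S\subseteq\sigma(R)$ by \eqref{Jin}. Hence $\sigma(R)=S$. Conjugation by $M$ is now an endomorphism of the free $S$-module $\Mat_2(S)$ of determinant $1$. It is therefore bijective, and $M$ normalizes $GL_2(S)$. Consequently $\chi$ takes its values in $S^*$.

If $R$ is finitely generated, then so is $S$, and the last statement follows from Theorem \ref{global}.
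\end{proof}

\begin{proof}[Proof of Theorem \ref{commint}]
In each part one implication is obvious. Let $H$ have finite index in $SL_2(R)$, and let $\phi:H\to GL_2(S)$ be injective, with image $H'$. The centre of a non-abelian group of $2\times2$ matrices consists of its scalar matrices. So $\phi$ induces an isomorphism $\overline H\to\overline{H'}$. We restrict it to the large group $\Gamma=\overline H\cap\EE$, and define $M$, $\sigma$, $\nu$ and $J$ as above. By Proposition \ref{multiplicative} the map $\sigma$ is an injective ring homomorphism.

(i) Let $r\in U$. Then $\lambda MT(\sigma(r))M^{-1}\in GL_2(S)$ for some $\lambda\in L^*$. Here $\lambda^2\in S^*$, so $\lambda\in S^*$ and $\sigma(r)\in J$. By Lemma \ref{stabilizer}(ii) the ring $\sigma(R)$ lies in a finite $S$-module $\sigma(t)^{-1}J$. It is therefore integral over $S$, and so $\sigma(R)\subseteq S$.

(ii) Suppose that $H'$ has finite index in $SL_2(S)$. The group
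$$U'=\{y\in J:MT(y)M^{-1}\in\overline{H'}\}$$
has finite index in $J$ and is stable under $\nu^{\pm1}\in S$. Hence it contains $\sigma(t')J$ for some non-zero $t'\in D_m$. The argument for \eqref{Jin} shows that $U'\subseteq\sigma(R)$. So $y_0S\subseteq\sigma(R)\subseteq S$ for some $y_0\neq0$. Thus $S$ is a finite $\sigma(R)$-module inside the quotient field of $\sigma(R)$. As $R$ is integrally closed, $S=\sigma(R)$.
\end{proof}

\section{Rings with finitely many units}\label{sect:finite}

We turn to the construction of non-standard isomorphisms. If a group $Q$ acts on a set $X$, let $Q\ltimes X$ be the groupoid whose objects are the points of $X$ and whose arrows are the pairs $(g,\xi):\xi\to g\xi$. The stabilizer $Q_\xi$ is the group of loops at $\xi$. All our isomorphisms of groupoids will fix the objects, and so will induce isomorphisms of stabilizers.

Let $F$ be a field, and let $P$ and $P'$ be polynomial rings in one variable over $F$. Put
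$$H=GL_2(F),\qquad C=B_2(F),\qquad B=B_2(P),\qquad B'=B_2(P').$$
In the first two lemmas $GL_2(P)$ and $GL_2(P')$ both act on $X$, and the two actions agree on $H$.

\begin{Lem}\label{amalgam}
An isomorphism $B\ltimes X\to B'\ltimes X$ which is the identity on $C\ltimes X$ extends to an isomorphism $GL_2(P)\ltimes X\to GL_2(P')\ltimes X$ which is the identity on $H\ltimes X$.
\end{Lem}

\begin{proof}
Write the given isomorphism as $(b,\xi)\mapsto(\kappa(b,\xi),\xi)$. Let $B$ and $H$ act on $X\times GL_2(P')$ by
$$b(\xi,g')=(b\xi,\kappa(b,\xi)g'),\qquad h(\xi,g')=(h\xi,hg').$$
These actions agree on $C$. By Theorem \ref{quoted}(c) they extend to an action of $GL_2(P)$. It has the form $g(\xi,g')=(g\xi,\kappa(g,\xi)g')$, where $\kappa(g,\xi)\xi=g\xi$, because this is true of the generators. Then $(g,\xi)\mapsto(\kappa(g,\xi),\xi)$ is a functor. The inverse isomorphism extends in the same way. The two extensions are mutually inverse on the arrows coming from $H$, $B$ and $B'$, and these arrows generate the groupoids.
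\end{proof}

\begin{Lem}\label{orbit}
Let $Y=B\xi=B'\xi$, and let $\alpha:B_\xi\to B'_\xi$ be an isomorphism. Let $\eta_i=b_i\xi=b_i'\xi$ represent the $C$-orbits in $Y$, where $b_i\in B$ and $b_i'\in B'$. Suppose that
\begin{equation}\label{edge}
\alpha(b_i^{-1}cb_i)=(b_i')^{-1}cb_i'\qquad\text{for all $i$ and all }c\in C_{\eta_i}.
\end{equation}
Then there is an isomorphism $B\ltimes Y\to B'\ltimes Y$ which is the identity on $C\ltimes Y$ and sends $(b_jpb_i^{-1},\eta_i)$ to $(b_j'\alpha(p)(b_i')^{-1},\eta_i)$, for all $p\in B_\xi$.
\end{Lem}

\begin{proof}
For $\eta\in C\eta_i$ choose $c_\eta\in C$ with $c_\eta\eta_i=\eta$, taking $c_{\eta_i}=1$. Put $b_\eta=c_\eta b_i$ and $b'_\eta=c_\eta b_i'$. An element of $B$ which takes $\eta$ to $\omega$ is uniquely of the form $b_\omega pb_\eta^{-1}$ with $p\in B_\xi$. We send it to $b'_\omega\alpha(p)(b'_\eta)^{-1}$. This defines an isomorphism of groupoids. For an element $c\in C$ we have $p=b_i^{-1}c_0b_i$, where $c_0=c_\omega^{-1}cc_\eta\in C_{\eta_i}$. By \eqref{edge} its image is $c_\omega c_0c_\eta^{-1}=c$.
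\end{proof}

For the rest of this section $D$ is an integrally closed arithmetic domain with quotient field $F$, and $D^*$ is finite.

\begin{Lem}\label{lifting}
Let $V$ and $V'$ be projective $D$-modules of countably infinite rank. Let $0\neq e\in D$, and let $\beta:V/eV\to V'/eV'$ be an isomorphism. Let $\psi_0:V_0\to V_0'$ be an isomorphism between finitely generated direct summands which is compatible with $\beta$. Then $\psi_0$ extends to an isomorphism $V\to V'$ which induces $\beta$.
\end{Lem}

\begin{proof}
Both modules are countable, and they are free by Theorem \ref{quoted}(d). By a back-and-forth argument it suffices to extend $\psi_0$ to a map of the same kind whose domain contains a given $v\in V$.

Choose a finitely generated summand $V_0\oplus V_1$ which contains $v$, and lift $V_1\to V'/eV'$ to a linear map $\lambda:V_1\to V'$. Write $V'=V_1'\oplus V_2'$, where $V_1'$ is finitely generated and contains $V_0'+\lambda(V_1)$, and $V_2'$ is free of infinite rank. Choose a split injection $\iota:V_1\to V_2'$, and extend $\psi_0$ by $\lambda+e\iota$ on $V_1$. The extension is compatible with $\beta$. It is injective modulo every maximal ideal $\pp$. For $e\in\pp$ this holds because $\beta$ is an isomorphism. For $e\notin\pp$ we project to $V_2'$ and then use the fact that $V_0'$ is a summand. So the extension is an isomorphism onto a direct summand.
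\end{proof}

\begin{Def}
A \textbf{model} (of the affine line) is a $D$-subalgebra $R$ of $F[x]$ which is projective as a $D$-module and satisfies $FR=F[x]$. We put $\widehat R=\varprojlim R/tR$, where $t$ runs through the non-zero elements of $D$. Two models $R$ and $S$ are \textbf{locally isomorphic} if $\widehat R\cong\widehat S$ as $D$-algebras.
\end{Def}

\begin{Thm}\label{local}
If $R$ and $S$ are locally isomorphic models, then there is an isomorphism $GL_2(R)\to GL_2(S)$ which preserves determinants.
\end{Thm}

\begin{proof}
Identify $\widehat R$ and $\widehat S$ with one ring $\Lambda$. For $0\neq t\in D$ the sequence
$$0\longrightarrow\Lambda\stackrel{t}{\longrightarrow}\Lambda\longrightarrow R/tR\longrightarrow0$$
is exact, and $\bigcap_ttR=0$. So $P=FR$ embeds in $\Lambda_F=F\otimes_D\Lambda$, and
\begin{equation}\label{dense}
P\cap\Lambda=R,\qquad P+t\Lambda=\Lambda_F.
\end{equation}
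The same holds for $S$ and $P'=FS$. The ring $F\cap\Lambda=F\cap R$ is a submodule of rank one in a free $D$-module. Hence it is finite over $D$, and equals $D$.

Let $X=GL_2(\Lambda_F)/GL_2(\Lambda)$. The stabilizers of the trivial coset in $GL_2(P)$ and $GL_2(P')$ are $GL_2(R)$ and $GL_2(S)$. By Lemma \ref{amalgam} it is enough to find an isomorphism $B\ltimes X\to B'\ltimes X$ which preserves determinants and is the identity on $C\ltimes X$.

For $\xi=gGL_2(\Lambda)\in X$ put
$$\Lambda_\xi=\{z\in\Lambda_F:T(z)\xi=\xi\}=\{z\in\Lambda_F:zg^{-1}e_{12}g\in\Mat_2(\Lambda)\}.$$
This is a $\Lambda$-module lying between $t\Lambda$ and $t^{-1}\Lambda$, for some $t\neq0$. By \eqref{dense} we have $T(P)\xi=T(\Lambda_F)\xi=T(P')\xi$. Hence $B$ and $B'$ have the same orbits. We treat one orbit $Y=B\xi$ at a time, by means of Lemma \ref{orbit}.

\emph{The stabilizers.} The trace of an element of $B_\xi$ lies in $F\cap\Lambda=D$, and its determinant lies in $D^*$. So its diagonal entries lie in $D^*$. Let $W$ be the group of diagonal parts of the elements of $B_\xi$. It contains the scalars in $D^*$, which fix $\xi$, and it is cyclic modulo them. An element of $B$ with distinct diagonal entries is conjugate under $T(P)$ to its diagonal part. After moving $\xi$ within $Y$ we may therefore assume that $W$ fixes $\xi$. Put $V=P\cap\Lambda_\xi$ and $V'=P'\cap\Lambda_\xi$. Then
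$$B_\xi=T(V)W,\qquad B'_\xi=T(V')W.$$
To see the second equation, let $T(z')h\in B'_\xi$ with $h$ diagonal. Choose $z\in P$ with $z-z'\in\Lambda_\xi$. Then $T(z)h\in B_\xi$, and so $h\in W$.

\emph{The map $\alpha$.} Let $e$ be the product of the elements $\zeta-1$ with $1\neq\zeta\in D^*$. (If there are none, $e=1$.) The modules $V$ and $V'$ are projective of countably infinite rank. By \eqref{dense} the natural maps from $V/eV$ and $V'/eV'$ to $\Lambda_\xi/e\Lambda_\xi$ are isomorphisms. The module $F\cap\Lambda_\xi$ has rank one and is saturated in both $V$ and $V'$, so it is a finitely generated summand of both. Lemma \ref{lifting} provides an isomorphism $\psi:V\to V'$ which is the identity on $F\cap\Lambda_\xi$ and satisfies $\psi(v)-v\in e\Lambda_\xi$. Extend it to an $F$-linear isomorphism $P\to P'$. Then $\psi$ is the identity on $F$, and
\begin{equation}\label{close}
\psi(z)-z\in\Lambda_\xi\qquad(z\in e^{-1}V+F).
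\end{equation}
Applying $\psi$ to the upper right entry we obtain an isomorphism $\alpha:B\to B'$. It is the identity on $C$ and maps $B_\xi$ onto $B'_\xi$.

\emph{The representatives.} Each $C$-orbit in $Y$ has a representative $\eta=T(z)\xi=T(z')\xi$, with $z\in P$ and $z'\in P'$. When $z\in e^{-1}V+F$ we choose $z'=\psi(z)$, as \eqref{close} allows. Condition \eqref{edge} now reads
$$T(-\psi(z))\,c\,T(\psi(z))=T(-z')\,c\,T(z')\qquad(c\in C_\eta).$$
Write $c=T(y)h$, where $y\in F$ and $h$ is diagonal, and let $\zeta$ be the ratio of the entries of $h$. If $\zeta=1$, both sides equal $c$. If $\zeta\neq1$, we observe that
$$T(-z)\,c\,T(z)=T\big(y+(\zeta-1)z\big)h\in B_\xi.$$
Hence $\zeta\in D^*$ and $z\in e^{-1}V+F$, so that $z'=\psi(z)$. Thus \eqref{edge} holds. The isomorphism given by Lemma \ref{orbit} preserves determinants, because $\alpha$ does and the representatives are unipotent.
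\end{proof}

\section{Automorphisms over polynomial rings}\label{sect:poly}

The same two lemmas on groupoids produce automorphisms which cannot be detected on the elementary matrices. In the language of graphs of groups they are Dehn twists.

\begin{Prop}\label{twist}
Let $R_0$ be a domain, and put $G=GL_2(R_0[x])$. Suppose that $R_0$ contains a non-zero non-unit $s$ such that no unit other than $1$ is congruent to $1$ modulo $s$. Then $G$ has a non-standard automorphism which is the identity on $GE_2(R_0[x])$.
\end{Prop}

\begin{proof}
Let $F$ be the quotient field of $R_0$, let $P=P'=F[x]$, and let $\xi$ be the trivial coset in $X=GL_2(P)/G$. Put $z=x/s$, $\eta_0=\xi$ and $\eta_1=T(z)\xi$. Since $z\notin R_0[x]+F$, these two points lie in different $C$-orbits. Let $c\in C_{\eta_1}$, and let $\zeta$ be the ratio of its diagonal entries. As above, $\zeta\in R_0^*$ and $(\zeta-1)z\in R_0[x]+F$. Hence $\zeta=1$, and $c$ commutes with $T(P)$.

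We may therefore apply Lemma \ref{orbit} to $B\xi$ with $\alpha$ the identity and
$$b_0=b_0'=I,\qquad b_1=T(z),\qquad b_1'=T(z+x),$$
taking $b_i'=b_i$ for all other $i$. On the other $B$-orbits we use the identity. Lemma \ref{amalgam} then gives an automorphism $\phi$ of $G$ which fixes $w$ and every element of $B_2(R_0[x])$. It sends
$$g=T(-z)\mat{1}{0}{s^2}{1}T(z)=\mat{1-sx}{-x^2}{s^2}{1+sx}$$
to $T(-x)gT(x)$, which is not a scalar multiple of $g$.

If a standard automorphism is the identity on the elementary matrices, then its matrix $M$ centralizes $T(1)$ and $w$ in $PGL_2$. So $M$ is scalar and $\sigma$ is the identity, and the automorphism multiplies every element by a scalar. Hence $\phi$ is not standard.
\end{proof}

\begin{Lem}\label{level}
Let $R_0$ be a finitely generated domain which is not a field. If $R_0^*$ is finite, or if $\dim R_0\geq2$, then $R_0$ contains an element $s$ as in Proposition \ref{twist}.
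\end{Lem}

\begin{proof}
For a non-zero non-unit $s$ let $W(s)$ be the group of units congruent to $1$ modulo $s$. It is finitely generated by Theorem \ref{quoted}(e), and $W(ss')\leq W(s)\cap W(s')$. Choose $s$ so that the rank of $W(s)$ is minimal. Suppose that $v\in W(s)$ has infinite order. Then $\dim R_0\geq2$. We obtain a contradiction by finding $s'\neq0$ which divides no $v^k-1$ with $k\geq1$.

Suppose that $v$ generates a global field $F_0$. The finitely generated $F_0$-algebra $F_0R_0$ is not a field, since otherwise it would be finite over $F_0$ and $R_0$ would have dimension one. Let $s'$ be a non-zero element of $R_0$ which is not a unit in $F_0R_0$. In the remaining case $v$ is transcendental over $\QQ$. Then some homomorphism from $\QQ R_0$ to an algebraic closure of $\QQ$ takes $v$ to an integer $n\geq2$, and we put $s'=v-n$.

So $W(s)$ is finite. Now multiply $s$ by all the $v-1$ with $1\neq v\in W(s)$.
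\end{proof}

\begin{proof}[Proof of Theorem \ref{polyint}]
Suppose that $R_0$ has dimension one and infinitely many units. We apply Theorem \ref{iso} with $D=R_0$ and $R=D[x]$. Since $R_F=F[x]$ is Euclidean, $GE_2(R_F)=GL_2(R_F)$, and so every automorphism is standard. If $R_0$ is a field, then a linear automorphism of $R_0[x]$ which fixes $1$ and is not multiplicative gives a non-standard Reiner automorphism, by Theorem \ref{quoted}(c). All other cases are covered by Lemma \ref{level} and Proposition \ref{twist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{outint}]
Put $R=D[x]$. The action of a standard automorphism on $PGL_2(R)$ determines $\sigma$, and it determines $M$ up to a scalar. By Theorem \ref{polyint} the group in question is therefore $Quinn(GL_2(R))\rtimes\Aut(R)$. By Theorem \ref{quoted}(f) it remains to show that the natural map $Quinn(GL_2(D))\to Quinn(GL_2(R))$ is bijective.

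If $M\in GL_2(F)$ and $\lambda M\in GL_2(R)$, then $\lambda^2\in F$, so $\lambda\in F$ and $\lambda M\in GL_2(D)$. This proves injectivity. By considering the matrices $Me_{ij}M^{-1}$ we see that $M$ normalizes $\Mat_2(R)$ if and only if $mm'/\det M\in R$ for all entries $m,m'$ of $M$. Scale such an $M$ so that its entries lie in $F[x]$ and have no common factor. Then $\det M\in F^*$, and $M(0)$ normalizes $\Mat_2(D)$. The matrix $M(0)^{-1}M$ normalizes $\Mat_2(R)$ and has determinant $1$. The squares of its entries lie in $R$, and hence so do the entries.
\end{proof}

\section{Two examples}\label{sect:examples}

We finish by applying Theorem \ref{local}. The first example shows that the hypothesis on units in Theorem \ref{commint}(ii) is needed even for rings which are smooth over $\ZZ$. The second proves Theorem \ref{failint}.

\begin{Exm}
For $a=1,2$ let
$$S_a=\ZZ[x,y_a]\subseteq\QQ[x],\qquad y_a=x(x-a)/5.$$
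These rings are arithmetic analogues of the Danielewski surfaces. They are smooth over $\ZZ$. The elements $y_a^k$ and $xy_a^k$ form a $\ZZ$-basis of $S_a$, so both rings are models. Modulo a power of a prime other than $5$ each becomes a polynomial ring in $x$. Modulo a power of $5$ the map $x\mapsto2x$, $y_2\mapsto4y_1$ is an isomorphism. By Theorem \ref{local},
$$GL_2(S_1)\cong GL_2(S_2)\quad\text{and}\quad SL_2(S_1)\cong SL_2(S_2).$$

However $S_1\not\cong S_2$. An isomorphism $S_2\to S_1$ would extend to $\QQ[x]$. It would preserve $\ZZ+\ZZ x$, which is the part of degree at most one in both rings, and so it would send $x$ to $\pm x+b$ with $b\in\ZZ$. Looking at the image of $y_2$ we would find that
$$(\pm x+b)(\pm x+b-2)\equiv x(x-1)\pmod 5.$$
This is impossible, because the roots differ by $\pm2$ on the left and by $\pm1$ on the right.

All units of $\ZZ[\frac1{11}]$ are congruent to $\pm1$ modulo $5$, so the same argument shows that $S_1[\frac1{11}]\not\cong S_2[\frac1{11}]$. These rings have arithmetic units. By Theorem \ref{commint} their groups $SL_2$ do not even have isomorphic subgroups of finite index.
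\end{Exm}

\begin{Exm}
Let $D$ be as in Theorem \ref{failint}, and let $\pi\in D$ be a non-zero non-unit. Put $y=x^2+x$. For $k\geq1$ let $y_k=y+\pi(2y-x)y^k$, and define
$$R=D[y]+\pi^2D[x],\qquad R_k=D[y_k]+\pi^2D[x].$$
These rings are models, by Theorem \ref{quoted}(d).

Let $\varpi\in\varprojlim D/tD$ have component $\pi$ at the primes which divide $\pi$, and $0$ at all other primes. Its image in each $D/tD$ is nilpotent. So $x\mapsto x+\varpi xy^k$ defines a compatible family of automorphisms $\theta_t$ of the rings $(D/tD)[x]$. Since $(2x+1)x=2y-x$, we have $\theta_{\pi^2}(y)=y_k$. Hence $\theta_{\pi^2t}$ maps $R/\pi^2tD[x]$ onto $R_k/\pi^2tD[x]$, and it induces an isomorphism $R/tR\cong R_k/tR_k$. Thus $R$ and $R_k$ are locally isomorphic. By Theorem \ref{local} all the groups $GL_2(R_k)$ are isomorphic, and so are all the groups $SL_2(R_k)$.

The ring $(D/\pi^2D)[x]$ is free over the image of $R_k$, with basis $1,\theta_{\pi^2}(x)$. So $D[x]$ is a finite $R_k$-module, and $R_k$ is finitely generated by the Artin--Tate lemma. It also follows that $D[x]$ is the integral closure of $R_k$, and that $\pi^2D[x]$ is the largest ideal of $D[x]$ contained in $R_k$.

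Let $\sigma:R_k\to R_l$ be an isomorphism. It extends to an automorphism of $D[x]$ which preserves $\pi^2D[x]$, and hence $\sigma(\pi)\in\pi D^*$. The elements of $D[x]$ which are algebraic over the ring generated by $\pi$ (or by $\sigma(\pi)$) are exactly those of $D$. So $\sigma(D)=D$ and $\sigma(x)\in D^*x+D$. Therefore $\sigma$ preserves degrees, and also degrees modulo $\pi$. It follows that $n_k=n_l$, where $n_k$ is the least degree of an element of $R_k$ whose reduction modulo $\pi$ has degree exactly $2$.

The element $y_k$ shows that $n_k\leq2k+2$. Any element $r$ of this type is congruent modulo $\pi^2$ to $Q(y_k)$, where $Q\in D[Y]$ and $Q\equiv aY+b\ (\mathrm{mod}\ \pi)$ with $a\notin\pi D$. Then
$$r\equiv Q(y)+\pi a(2y-x)y^k\pmod{\pi^2}.$$
With respect to the basis $y^i,xy^i$ of $D[x]$, the coefficient of $xy^k$ in $r$ is therefore non-zero. Hence $n_k\in\{2k+1,2k+2\}$, and so $k=l$. This proves Theorem \ref{failint}.
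\end{Exm}

\begin{thebibliography}{99}

\bibitem{Chen} Y.~Chen, Homomorphisms of two-dimensional linear groups over Laurent polynomial rings and Gaussian domains, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{109} (1991).

\bibitem{Cohn} P.~M.~Cohn, On the structure of the $GL_2$ of a ring, \emph{Publ. Math. IH\'ES} \textbf{30} (1966), 5--53.

\bibitem{Cremona} J.~E.~Cremona, On $GL(n)$ of Dedekind domains, \emph{Quart. J. Math. Oxford} \textbf{39} (1988), 423--426.

\bibitem{Dull} M.~H.~Dull, Automorphisms of the two-dimensional linear groups over integral domains, \emph{Amer. J. Math.} \textbf{96} (1974), 1--40.

\bibitem{GM} I.~Z.~Golubchik and A.~V.~Mikhalev, Isomorphisms of the general linear group over an associative ring, \emph{Vestnik Moskov. Univ. Ser. 1 Mat. Mekh.} (1983), no.~3, 61--72.

\bibitem{GMV} F.~Grunewald, J.~Mennicke and L.~Vaserstein, On the groups $SL_2(\ZZ[x])$ and $SL_2(k[x,y])$, \emph{Israel J. Math.} \textbf{86} (1994), 157--193.

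\bibitem{Hua} L.-K.~Hua, On the automorphisms of a sfield, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{35} (1949), 386--389.

\bibitem{Kaplansky} I.~Kaplansky, Modules over Dedekind rings and valuation rings, \emph{Trans. Amer. Math. Soc.} \textbf{72} (1952), 327--340.

\bibitem{KM} S.~Krsti\'c and J.~McCool, Free quotients of $SL_2(R[x])$, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 1585--1588.

\bibitem{Kwon} S.~Kwon, Prime-level congruence rigidity for $SL_2(\FF_q[t])$, arXiv:2611.36895.

\bibitem{LR} J.~Landin and I.~Reiner, Automorphisms of the two-dimensional general linear group over a Euclidean ring, \emph{Proc. Amer. Math. Soc.} \textbf{9} (1958), 209--216.

\bibitem{Margulis} G.~A.~Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{MSquasi} A.~W.~Mason and A.~Schweizer, Quasi-inner automorphisms of Drinfeld modular groups, arXiv preprint, 2021.

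\bibitem{MSauto} A.~W.~Mason and A.~Schweizer, On the automorphisms of the Drinfeld modular groups, arXiv:2401.04604.

\bibitem{Matsumura} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{OMeara} O.~T.~O'Meara, The automorphisms of the linear groups over any integral domain, \emph{J. Reine Angew. Math.} \textbf{223} (1966), 56--100.

\bibitem{Reiner} I.~Reiner, A new type of automorphism of the general linear group over a ring, \emph{Ann. of Math.} \textbf{66} (1957), 461--466.

\bibitem{Samuel} P.~Samuel, \`A propos du th\'eor\`eme des unit\'es, \emph{Bull. Sci. Math.} \textbf{90} (1966), 89--96.

\bibitem{SerreSL2} J.-P.~Serre, Le probl\`eme des groupes de congruence pour $SL_2$, \emph{Ann. of Math.} \textbf{92} (1970), 489--527.

\bibitem{Trees} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
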